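\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,cite}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dmn}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\kappa}{\varkappa}
\newcommand{\Real}{\mathbb R}
\newcommand{\Comp}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Coulomb-type potentials: convergence and exact rates]
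{Quantum graphs with Coulomb-type potentials: unconditional convergence and exact rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34L40, 81Q35; Secondary 34E10, 81Q10}
\keywords{Schr\"odinger operator, Coulomb potential, $\delta'$-potential, quantum graph, vertex coupling, norm resolvent convergence, Faddeev--Marchenko class}

\begin{abstract}
We consider Schr\"odinger operators $H_\eps$ on a star graph whose potential is a cut-off Coulomb potential plus $\eps^{-2}V(x/\eps)+\eps^{-1}U(x/\eps)$. For bounded $V$ and $U$ of compact support, Golovaty proved norm resolvent convergence under an algebraic condition on the regularization. We show that no such condition is needed, and we find the limit coupling. The result holds for all integrable $U$ and all $V$ integrable with the weight $1+x\ln(2+x)$. This weight is optimal. In the larger Faddeev--Marchenko class we give a necessary and sufficient condition for convergence. For all compactly supported $V$ and $U$ we determine the exact order of the resolvent difference.
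\end{abstract}

\maketitle

\section{Introduction}

A Schr\"odinger expression on a metric graph becomes a Hamiltonian only after coupling conditions are chosen at the vertices, and there are many self-adjoint choices \cite{KS,BK}. One way to select a coupling is to replace the singular interaction by regular potentials and to pass to the limit. On a star graph, $\delta$-like potentials give the $\delta$ coupling \cite{Exner}. The $\delta'$-like potentials $\eps^{-2}V(x/\eps)$ give couplings governed by the zero-energy resonances of $V$. For compactly supported $V$ this was shown by Man'ko \cite{Manko} and by Exner and Man'ko \cite{EM}, who obtained the error bound $O(\eps^{1/2})$. On the line, Golovaty and Hryniv \cite{GH} proved convergence for every $V$ in the Faddeev--Marchenko class.

For the Coulomb potential the question goes back to Loudon \cite{Loudon}. The usual cut-offs of $-1/|x|$ lead to the Dirichlet condition at the origin \cite{Gesztesy,Klaus}, whereas the odd potential $1/x$ has a natural penetrable realization \cite{Moshinsky,Kurasov}. Golovaty \cite{G19} studied a family of regularizations on the line which combines the Coulomb, $\delta$-like and $\delta'$-like terms; a related problem in three dimensions was treated in \cite{AGHS}. In \cite{G23} he considered the same family on a star graph. The main theorem of \cite{G23} gives norm resolvent convergence, with the error bound $O(\eps^{1/4})$, provided the cut-off balances the Coulomb charges on the whole space of half-bound states. The unbalanced case was left open, even for $V=0$, and it was suggested there that convergence fails in general.

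In this paper we prove that the family of \cite{G23} always converges. The imbalance is a Hermitian form on the space of half-bound states, and only the kernel of this form survives in the limit. We also remove the assumption of compact support. The optimal decay condition turns out to be stronger than the Faddeev--Marchenko condition by one logarithm. Finally, we replace the bound $O(\eps^{1/4})$ by two-sided estimates.

Our tools are classical: variation of parameters with respect to zero-energy solutions, regularization by quasi-derivatives \cite{AEZ,SS}, and Krein's resolvent formula. As an intermediate step we use a point interaction whose strength grows logarithmically. For a regularized Coulomb potential on the line, a model of this kind was used by Brummelhuis and Duclos \cite{BD}.

Section~\ref{SecResults} contains the statements and a comparison with earlier work. In Section~\ref{SecCouplings} we reduce the problem to linear algebra. The theorems on convergence are proved in Section~\ref{SecConv}, and the theorem on rates in Section~\ref{SecRates}.

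\section{Main results and discussion}\label{SecResults}

Let $\cG$ be a star graph with $n\ge2$ edges. Each edge is identified with $[0,\infty)$, the vertex being $x=0$. A function on $\cG$ is a vector $y=(y_1,\dots,y_n)^T$, and $\int_\cG y=\sum_k\int_0^\infty y_k\,dx$. The Kirchhoff conditions are $y_1(0)=\dots=y_n(0)$ and $\sum_ky_k'(0)=0$. We write $\|\cdot\|$ for $L^2$-norms and operator norms, $|\cdot|$ for norms of vectors and matrices, and $\one=(1,\dots,1)^T$.

Fix real numbers $q_1,\dots,q_n$, and put $Q_k(x)=q_k/x$ and $K=\diag(q_k)$. Throughout the paper $\kappa$, $U$, $V$ are real functions on $\cG$ such that
\begin{equation}\label{FM}
 \kappa=0\ \text{ for }x>1,\qquad \int_\cG\big(|\kappa|+|U|+(1+x)|V|\big)<\infty .
\end{equation}
The condition on $V$ defines the Faddeev--Marchenko class. Following \cite{G23}, for small $\eps>0$ we set
\begin{equation}\label{Weps}
 W_\eps(x)=Q_\eps(x)+\frac1{\eps^2}V\Big(\frac x\eps\Big)+\frac1\eps U\Big(\frac x\eps\Big),\qquad
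 Q_\eps(x)=\begin{cases}Q(x),&x>\eps,\\ \frac{\ln\eps}{\eps}\,\kappa\big(\frac x\eps\big),&x<\eps.\end{cases}
\end{equation}
Let $H_\eps$ be the self-adjoint operator $-\frac{d^2}{dx^2}+W_\eps$ in $L^2(\cG)$ with the Kirchhoff conditions. Since $W_\eps\in L^1+L^\infty$, its form domain consists of the $W_2^1$-functions that are continuous at the vertex.

Let $\cW_Q$ be the maximal domain of $-\frac{d^2}{dx^2}+Q$ in $L^2(\cG)$, with no condition at the vertex. Every $y\in\cW_Q$ has finite boundary values
\[
 y(0),\qquad y^{[1]}(0)=\lim_{x\to0}\big(y'(x)-Ky(0)\ln x\big).
\]
An $n$-dimensional subspace $\Lambda\subset\Comp^n\times\Comp^n$ is a \emph{Lagrangian plane} if $\la a,\tilde c\ra=\la c,\tilde a\ra$ for all $(a,c),(\tilde a,\tilde c)\in\Lambda$. For such $\Lambda$ the operator
\[
 \cH_\Lambda y=-y''+Qy,\qquad \dmn\cH_\Lambda=\big\{y\in\cW_Q\colon (y(0),y^{[1]}(0))\in\Lambda\big\},
\]
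is self-adjoint \cite[Theorem 5]{G23}. A subspace $\cR\subset\Comp^n$ and a Hermitian matrix $S$ define the Lagrangian plane
\[
 \Lambda(\cR,S)=\{(a,c)\colon a\in\cR,\ c-Sa\in\cR^\perp\}.
\]
We denote the corresponding operator by $\cH(\cR,S)$. For $\cR=\{0\}$ it is the direct sum of the Dirichlet operators on the edges.

Let $\theta_k$ be the solution of $-\theta''+V_k\theta=0$ that tends to $1$ at infinity. Every bounded solution on the $k$th edge is a multiple of $\theta_k$. Hence the \emph{resonant space} of \cite{G23}, formed by the values of half-bound states at infinity, is
\[
 \cR_V=\{\rho\in\Comp^n\colon (\rho_1\theta_1,\dots,\rho_n\theta_n)^T\text{ satisfies the Kirchhoff conditions}\}.
\]
Let $\Pi$ be the orthogonal projection onto $\cR_V$.

\begin{defn}
Put $B=\diag\big(\int_0^1\kappa_k\theta_k^2\,dt-q_k\big)$. We call the Hermitian operator $B_V=\Pi B|_{\cR_V}$ in $\cR_V$ the \emph{imbalance}, and $\cR_0=\ker B_V$ the \emph{balanced resonant space}.
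\end{defn}

The following is our main theorem.

\begin{thm}\label{ThmMain}
Suppose that
\begin{equation}\label{LogCond}
 \int_1^\infty x\ln x\,|V_k(x)|\,dx<\infty\quad\text{for every $k$ with }q_k\neq0 .
\end{equation}
Then the matrix
\begin{equation}\label{MatrixM}
 M=\diag\Big(\int_0^\infty U_k\theta_k^2\,dt+q_k\int_1^\infty\frac{\theta_k^2-1}{t}\,dt\Big)
\end{equation}
is well defined (the second term is omitted if $q_k=0$). As $\eps\to0$, the operators $H_\eps$ converge in the norm resolvent sense to $\cH=\cH(\cR_0,M)$, that is, to $-\frac{d^2}{dx^2}+Q$ with the vertex conditions
\[
 y(0)\in\cR_0,\qquad y^{[1]}(0)-My(0)\in\cR_0^\perp .
\]
\end{thm}

For self-adjoint operators $H_1$, $H_2$ with resolvents $R_1$, $R_2$, we put $d(H_1,H_2)=\|R_1(i)-R_2(i)\|$. The identity
\[
 R_1(\zeta)-R_2(\zeta)=\big(1+(\zeta-z)R_1(\zeta)\big)\big(R_1(z)-R_2(z)\big)\big(1+(\zeta-z)R_2(\zeta)\big)
\]
shows that $\|R_1(\zeta)-R_2(\zeta)\|$ is bounded above and below by positive multiples of $d(H_1,H_2)$, with factors depending only on $\zeta\in\Comp\setminus\Real$. It is therefore enough to estimate $d$. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$ for all small $\eps$.

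To state the rate when $V=0$, we put $\sigma_{\eps,k}(x)=-\int_x^1W_{\eps,k}\,ds$ and
\begin{equation}\label{MuNu}
\begin{gathered}
 \mu_k=\int_0^1(\sigma_{\eps,k}-q_k\ln x)\,dx,\qquad
 \nu_k=\int_0^1(\sigma_{\eps,k}^2-q_k^2\ln^2x)\,dx,\\
 \mu=\frac1n\sum_k\mu_k,\qquad \nu=\sum_k\nu_k,\qquad u=\int_\cG U .
\end{gathered}
\end{equation}

\begin{thm}\label{ThmRates}
Let $V$ and $U$ have compact supports, and assume that $Q$, $\kappa$, $U$, $V$ are not all zero. Then exactly one of the following cases occurs.
\begin{itemize}
\item[(i)] $B_V\ne0$. Then $d(H_\eps,\cH)\asymp|\ln\eps|^{-1}$.
\item[(ii)] $B_V=0$, $\cR_V\ne\{0\}$ and $V\ne0$. Then $d(H_\eps,\cH)\asymp\eps^{1/2}$.
\item[(iii)] $\cR_V=\{0\}$. Then $d(H_\eps,\cH)\asymp\eps$.
\item[(iv)] $B_V=0$ and $V=0$. Then $d(H_\eps,\cH)=O(\eps\ln^2\eps)$. More precisely,
\begin{equation}\label{RateIV}
 d(H_\eps,\cH)\asymp|\nu+2u\mu|+\sum_k|\mu_k-\mu|+\eps^{3/2}\big(1+\|\kappa\|_{L^1}|\ln\eps|\big).
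\end{equation}
\end{itemize}
In \textup{(i)} and \textup{(ii)}, compactness of the supports can be replaced by the condition
\begin{equation}\label{Moment}
 \int_\cG\big(x^{3/2}|V|+x^{1/2}|U|\big)<\infty .
\end{equation}
\end{thm}

In case (iv), $\mu_k/\eps$ and $\nu/\eps$ are polynomials in $\ln\eps$ of degree at most one and two respectively; see \eqref{SigmaDiff}. The order is exactly $\eps\ln^2\eps$ if and only if
\[
 \sum_k\int_0^1F_k(F_k-2q_k)\,dt\ne0,\qquad\text{where } F_k(t)=\int_t^\infty\kappa_k\,ds.
\]
This holds, for instance, if $Q\neq0$ and $\kappa_k=q_k$ on $(0,1)$.

Without \eqref{LogCond}, $H_\eps$ is still close to a solvable model, but the model depends on $\eps$. Put
\begin{gather*}
 S_\eps=B\ln\eps+M_\eps,\qquad
 M_\eps=\diag\Big(\int_0^{1/\eps}U_k\theta_k^2\,dt+q_k\int_1^{1/\eps}\frac{\theta_k^2-1}{t}\,dt\Big),\\
 \eta(\eps)=\eps^{1/2}+\int_\cG\min\{1,(\eps x)^{1/2}\}\big((1+x)|V|+|U|\big).
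\end{gather*}
By dominated convergence $\eta(\eps)\to0$. Under \eqref{Moment} we have $\eta(\eps)=O(\eps^{1/2})$.

\begin{thm}\label{ThmFM}
Assume only \eqref{FM}. Then
\begin{equation}\label{EffEst}
 d\big(H_\eps,\cH(\cR_V,S_\eps)\big)\le C\eta(\eps)
\end{equation}
for small $\eps$. Moreover, the following are equivalent as $\eps\to0$:
\begin{itemize}
\item[(a)] $H_\eps$ converge to a self-adjoint operator in the norm resolvent sense;
\item[(b)] the resolvents $(H_\eps-i)^{-1}$ converge strongly;
\item[(c)] the operators $(\Pi S_\eps|_{\cR_V}-i)^{-1}$ in $\cR_V$ converge.
\end{itemize}
\end{thm}

The next theorem shows that the weight in \eqref{LogCond} cannot be lowered.

\begin{thm}\label{ThmSharp}
Let $Q\ne0$, $\int_\cG\kappa=\sum_kq_k$ and $U\in L^1(\cG)$. Let $w\ge0$ be a measurable function with $w(x)=o(x\ln x)$ as $x\to\infty$. Then there is a smooth bounded $V$ with $\int_\cG(1+x+w)|V|<\infty$ for which $(H_\eps-i)^{-1}$ has no strong limit.
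\end{thm}

\subsection{Balanced regularizations}
Let $L$ be a matrix whose columns form a basis of $\cR_V$, and let $L^+$ be its pseudoinverse. The hypothesis of \cite[Theorem 1]{G23} is $\cR_V\subset\ker(NL^+-L^*K)$, where $N=L^*\diag(\int_0^1\kappa_k\theta_k^2\,dt)L$. It is equivalent to $L^*BL=0$, that is, to $B_V=0$, and then $\cR_0=\cR_V$.

If $V$ vanishes for $x>1$, then $\theta_k=1$ there and the second term in \eqref{MatrixM} disappears. We then recover the limit operator of \cite{G23}, and cases (ii)--(iv) of Theorem~\ref{ThmRates} replace the bound $O(\eps^{1/4})$. This restriction on the support is made in the proof in \cite{G23}, though not in the statement. If $V$ overlaps the Coulomb tail, the second term in \eqref{MatrixM} must be added.

If $Q=0$ and $\kappa=0$, condition \eqref{LogCond} is void. Theorem~\ref{ThmMain} then extends the theorem of \cite{GH} to star graphs and to an additional $\delta$-like term. Theorem~\ref{ThmRates}(ii) shows that the exponent $1/2$ in \cite{EM} is optimal.

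\subsection{Unbalanced regularizations}
For $V=0$ we obtain the answer to the question raised in \cite[Section 2.4]{G23}.

\begin{cor}
If $V=0$ and $\int_\cG\kappa\ne\sum_kq_k$, then $H_\eps$ converge in the norm resolvent sense to the direct sum of the Dirichlet operators. If also $\int_\cG x^{1/2}|U|<\infty$, the resolvent difference has the exact order $|\ln\eps|^{-1}$.
\end{cor}
\begin{proof}
Here $\theta_k=1$ and $\cR_V=\Comp\one$. The operator $B_V$ is multiplication by the non-zero number $\frac1n(\int_\cG\kappa-\sum_kq_k)$, so $\cR_0=\{0\}$.
\end{proof}

The corollary covers the potentials $-(|x|+\eps)^{-1}$ and $-(x^2+\eps^2)^{-1/2}$ on the line, for which $\kappa=0$ and $U=O(x^{-2})$. For $n=2$ and compact supports, the Dirichlet limit in the unbalanced case is stated in \cite[Theorem 1]{G19}. The bound $O(\eps^{1/4})$ is asserted there for this case too, but by Theorem~\ref{ThmRates}(i) the true order is $|\ln\eps|^{-1}$. By \eqref{EffEst}, a power rate is restored if $\cH$ is replaced by $\cH(\cR_V,S_\eps)$.

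For $n\ge3$ an unbalanced regularization need not decouple the edges. Take $n=3$, $\kappa=U=0$ and $K=\diag(2,2,-1)$. Let $V=-\pi^2/4$ for $x<1$ and $V=0$ for $x>1$. Then $\theta_k=\sin\frac{\pi t}2$ on $[0,1]$, so $\cR_V=\one^\perp$, $B=-K$ and $M=0$. A vector $\rho\in\cR_V$ lies in $\cR_0$ if and only if $K\rho\in\Comp\one$. Thus $\cR_0$ is spanned by $(1,1,-2)^T$, and the limit coupling is
\[
 y_1(0)=y_2(0)=-\tfrac12y_3(0),\qquad y_1^{[1]}(0)+y_2^{[1]}(0)-2y_3^{[1]}(0)=0 .
\]

\subsection{Cut-offs of arbitrary shape}
The method also applies to cut-offs with no scaling structure, as long as they are no stronger than a $\delta'$-like potential.

\begin{thm}\label{ThmAny}
Instead of \eqref{Weps}, let $W_\eps$ be any real potentials such that $W_\eps=Q$ for $x>\eps$ and $\eps\int_0^\eps|W_{\eps,k}|\,dx\le C_0$ for all $k$ and $\eps$. Let $\Lambda_\eps$ be the set of pairs
\[
 \big(a,\;y'(\eps)-Ka\ln\eps\big),\qquad a=y(\eps)-\eps y'(\eps),
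\]
where $y$ runs over the solutions of $y''=W_\eps y$, $0<x<\eps$, that satisfy the Kirchhoff conditions. Then $\Lambda_\eps$ is a Lagrangian plane and $d(H_\eps,\cH_{\Lambda_\eps})\le C\eps^{1/2}$. The operators $H_\eps$ converge, in the norm or in the strong resolvent sense, if and only if $\Lambda_\eps$ converge to a plane $\Lambda$. The limit is then $\cH_\Lambda$.
\end{thm}

\section{Vertex couplings and resolvents}\label{SecCouplings}

In this section we assume only \eqref{FM}. Constants $C$ do not depend on $\eps$. We put
\[
 p(s)=\sum_k\big((1+s)|V_k(s)|+|U_k(s)|\big),\quad
 r(t)=\frac1{1+t}+\int_0^\infty\min\Big\{1,\frac{1+s}{1+t}\Big\}p(s)\,ds,
\]
and $r_\eps(x)=r(x/\eps)$. The function $r$ is bounded and non-increasing, and $\int_t^\infty p\,ds\le r(t)$. For $v\ge1$ we have
\[
 \int_0^1\min\Big\{1,\frac v{1+x/\eps}\Big\}^2dx\le\min\{1,2\eps v\}.
\]
Hence, by monotonicity and Minkowski's inequality,
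\begin{equation}\label{rEst}
 r(1/\eps)\le\|r_\eps\|_{L^2(0,1)}\le C\eta(\eps).
\end{equation}

\subsection{Removal of the far tails}
Let $\widetilde W_\eps$ equal $W_\eps$ for $x<1$ and $Q$ for $x>1$. Let $\widetilde H_\eps$ be the corresponding operator with the Kirchhoff conditions. If $V$ and $U$ have compact supports, then $\widetilde H_\eps=H_\eps$ for small $\eps$.

\begin{lem}\label{LemTail}
We have $d(H_\eps,\widetilde H_\eps)\le C\int_{1/\eps}^\infty p\,ds\le C\eta(\eps)$.
\end{lem}
\begin{proof}
Let $y=(H_\eps-i)^{-1}f$ and $z=(\widetilde H_\eps+i)^{-1}g$. The two operators have the same form domain, so
\[
 \big((H_\eps-i)^{-1}f-(\widetilde H_\eps-i)^{-1}f,\,g\big)=\int_\cG(\widetilde W_\eps-W_\eps)\,y\bar z .
\]
The difference of the potentials is supported in $x\ge1$, and its $L^1$-norm is at most $\int_{1/\eps}^\infty p\,ds$. On each unit interval $I\subset[1,\infty)$, both potentials are bounded in $L^1(I)$ uniformly in $I$ and $\eps$. Insert $y''=(W_\eps-i)y-f$ in the interpolation inequality
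\[
 \|y\|_{L^\infty(I)}\le s\|y''\|_{L^1(I)}+C_s\|y\|_{L^2(I)}
\]
and take $s$ small. This gives $\sup_{x\ge1}|y|\le C\|f\|$. In the same way $\sup_{x\ge1}|z|\le C\|g\|$, and the lemma follows.
\end{proof}

\subsection{Adapted boundary values}
In this subsection and the next we work on one edge and omit the index $k$. The zero-energy Jost solution $\theta$ is the bounded solution of the Volterra equation
\begin{equation}\label{Volterra}
 \theta(t)=1+\int_t^\infty(s-t)V(s)\theta(s)\,ds;
\end{equation}
see \cite[Lemma 1]{DT}. Fix a real solution $\varphi$ of $-\varphi''+V\varphi=0$ with $\theta\varphi'-\theta'\varphi=1$. If $V$ has compact support, we choose $\varphi(t)=t$ for large $t$. We claim that
\begin{equation}\label{JostEst}
 |\theta(t)-1|+(1+t)|\theta'(t)|+|\varphi'(t)-1|+\frac{|\varphi(t)-t|}{1+t}\le Cr(t),\qquad t\ge0 .
\end{equation}
By \eqref{Volterra}, the first two terms are at most $C\int_t^\infty p\,ds$. Since $(\varphi/\theta)'=\theta^{-2}$ for large $t$, we have $|\varphi|\le C(1+t)$. The Wronskian identity now gives $\varphi'\to1$. Hence $|\varphi'(t)-1|=|\int_t^\infty V\varphi\,ds|\le C\int_t^\infty p\,ds$. Integration yields $|\varphi(t)-t|\le|\varphi(0)|+C\int_0^\infty\min\{s,t\}p(s)\,ds$, and \eqref{JostEst} follows.

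On the interval $(0,1]$ we define
\begin{gather*}
 \theta_\eps(x)=\theta(x/\eps),\qquad \varphi_\eps(x)=\eps\varphi(x/\eps),\qquad P_\eps(x)=Q_\eps(x)+\eps^{-1}U(x/\eps),\\
 \sigma_\eps(x)=-\int_x^1P_\eps\theta_\eps^2\,ds,\qquad \omega_\eps=\theta_\eps+\sigma_\eps\varphi_\eps .
\end{gather*}
For $V=0$ this $\sigma_\eps$ is the function used in \eqref{MuNu}. We include the value $\eps=0$ by setting
\[
 \theta_0=1,\quad\varphi_0=x,\quad P_0=\widetilde W_0=Q,\quad\sigma_0=q\ln x,\quad\omega_0=1+qx\ln x .
\]
With a function $y$ we associate the vector $Y_\eps[y]=(a,c)^T$, where
\begin{equation}\label{abc}
 a=\varphi_\eps'y-\varphi_\eps y',\qquad b=\theta_\eps y'-\theta_\eps'y,\qquad c=b-\sigma_\eps a .
\end{equation}
Conversely,
\begin{equation}\label{yFromY}
 y=\theta_\eps a+\varphi_\eps b=\omega_\eps a+\varphi_\eps c,\qquad y'=\theta_\eps'a+\varphi_\eps'b .
\end{equation}
The map $(y,y')\mapsto(a,c)$ is real and has determinant $1$, so it preserves Wronskians.

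Suppose that $-y''+\widetilde W_\eps y=iy+f$. Differentiating \eqref{abc}, we obtain
\begin{equation}\label{acEq}
 a'=-\varphi_\eps\big((P_\eps-i)y-f\big),\qquad c'=\omega_\eps\big((P_\eps-i)y-f\big)-P_\eps\theta_\eps^2a .
\end{equation}
Thus $Y=Y_\eps[y]$ solves the system $Y'=A_\eps Y+f\,(\varphi_\eps,-\omega_\eps)^T$ on $(0,1)$, where $A_\eps=P_\eps A_\eps^{(1)}-iA_\eps^{(2)}$ and
\[
 A_\eps^{(1)}=\varphi_\eps\begin{pmatrix}-\omega_\eps&-\varphi_\eps\\ \sigma_\eps(\omega_\eps+\theta_\eps)&\omega_\eps\end{pmatrix},\qquad
 A_\eps^{(2)}=\begin{pmatrix}-\omega_\eps\varphi_\eps&-\varphi_\eps^2\\ \omega_\eps^2&\omega_\eps\varphi_\eps\end{pmatrix}.
\]
The purpose of this substitution is that $P_\eps$ now appears only together with the small factor $\varphi_\eps$.

Put $\lambda(x)=1+|\ln x|$. For $\eps=0$ we have $|A_0|\le C\lambda\in L^1(0,1)$. Hence $Y_0[y]$ extends continuously to $x=0$ for every $y\in\cW_Q$, and $a(0)=y(0)$ by \eqref{yFromY}. Moreover, $a'\in L^2(0,1)$ by \eqref{acEq}, so $a(x)-a(0)=O(x^{1/2})$. Since $c=y'-qa\ln x$, we conclude that
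\begin{equation}\label{Y0}
 Y_0[y](0)=\big(y(0),y^{[1]}(0)\big)^T .
\end{equation}

\subsection{Uniform bounds}

\begin{lem}\label{LemA}
The functions $\omega_\eps$, $\varphi_\eps$ are uniformly bounded on $(0,1)$, and
\[
 \|A_\eps-A_0\|_{L^1(0,1)}+\|\omega_\eps-\omega_0\|_{L^2(0,1)}+\|\varphi_\eps-\varphi_0\|_{L^2(0,1)}\le C\eta(\eps).
\]
\end{lem}
\begin{proof}
We have $\int_0^1|P_\eps|\,dx\le C|\ln\eps|$, and so $|\sigma_\eps|\le C|\ln\eps|$. On $(0,\eps)$ it follows that $|\varphi_\eps|\le C\eps$, $|\omega_\eps|\le C$ and $|A^{(1)}_\eps|\le C\eps|\ln\eps|$. Therefore $\int_0^\eps(|A_\eps|+|A_0|)\,dx\le C\eps\ln^2\eps$. The same interval contributes $O(\eps^{1/2})$ to the $L^2$-norms.

On $(\eps,1)$, estimate \eqref{JostEst} gives $|\theta_\eps-1|\le Cr_\eps$ and $|\varphi_\eps-x|\le Cxr_\eps$. Since $r$ is non-increasing,
\[
 |\sigma_\eps(x)-\sigma_0(x)|\le C\int_x^1\frac{r_\eps(s)}s\,ds+C\int_{x/\eps}^\infty|U|\,dt\le C\lambda(x)r_\eps(x).
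\]
The functions $r_\eps$ and $x\lambda$ are bounded. Consequently
\begin{gather*}
 |\omega_\eps-\omega_0|+|A_\eps^{(2)}-A_0^{(2)}|\le Cr_\eps,\\
 |A_\eps^{(1)}|\le Cx\lambda,\qquad |A_\eps^{(1)}-A_0^{(1)}|\le Cx\lambda r_\eps .
\end{gather*}
On this interval $P_\eps=q/x+\eps^{-1}U(x/\eps)$, and $x\lambda\le Cx^{1/2}$. Thus
\[
 \int_\eps^1|A_\eps-A_0|\,dx\le C\int_0^1\lambda r_\eps\,dx+C\int_0^{1/\eps}(\eps t)^{1/2}|U(t)|\,dt .
\]
Since $\lambda\in L^2(0,1)$, it remains to use \eqref{rEst}.
\end{proof}

The equation $-h''+Qh=ih$ has a non-zero solution $h_0\in L^2(0,\infty)$, unique up to a factor. Green's formula gives $\Im\big(h_0^{[1]}(0)\overline{h_0(0)}\big)=\|h_0\|^2$. We may therefore normalize it by $h_0(0)=1$, and then $m_0=h_0^{[1]}(0)$ satisfies $\Im m_0>0$.

Let $h_\eps$ be the solution of $-h''+\widetilde W_\eps h=ih$ that equals $h_0$ for $x\ge1$. Since $\sigma_\eps(1)=0$, estimates \eqref{JostEst} and \eqref{rEst} show that at $x=1$ the matrix of the map $(y,y')\mapsto Y_\eps[y]$ differs from the identity by $O(\eta)$. By Lemma~\ref{LemA} and Gronwall's inequality,
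\begin{equation}\label{YhEst}
 \max_{[0,1]}\big|Y_\eps[h_\eps]-Y_0[h_0]\big|\le C\eta(\eps).
\end{equation}
For small $\eps\geq 0$ we can thus write $Y_\eps[h_\eps](0)=(\alpha_\eps,\,m_\eps\alpha_\eps)^T$, where
\begin{equation}\label{amEst}
 |\alpha_\eps-1|+|m_\eps-m_0|\le C\eta(\eps),\qquad\alpha_0=1 .
\end{equation}

Let $g_\eps$ be the solution of the same equation with $Y_\eps[g_\eps](0)=(0,\alpha_\eps^{-1})^T$. Then $h_\eps g_\eps'-h_\eps'g_\eps=1$, and Gronwall's inequality again gives
\begin{equation}\label{YgEst}
 \max_{[0,1]}\big|Y_\eps[g_\eps]-Y_0[g_0]\big|\le C\eta(\eps).
\end{equation}
For $x\ge1$ the solutions $g_\eps$ and $g_0$ have the same Wronskian with $h_0$. Hence $g_\eps=g_0+\tau_\eps h_0$ there, and \eqref{YgEst} at $x=1$ shows that $\tau_\eps=O(\eta)$. Define
\begin{equation}\label{Green}
 (G_\eps f)(x)=h_\eps(x)\int_0^xg_\eps f\,ds+g_\eps(x)\int_x^\infty h_\eps f\,ds .
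\end{equation}
In particular, $G_0$ is the resolvent at the point $i$ of the Dirichlet Coulomb operator on the edge.

\begin{lem}\label{LemG}
We have $\|h_\eps-h_0\|+\|G_\eps-G_0\|\le C\eta(\eps)$.
\end{lem}
\begin{proof}
By \eqref{yFromY}, \eqref{YhEst}, \eqref{YgEst} and Lemma~\ref{LemA}, the differences $h_\eps-h_0$ and $g_\eps-g_0$ are $O(\eta)$ in $L^2(0,1)$. The kernel of $G_\eps-G_0$ is symmetric, and for $x<s$ it equals
\[
 \tau_\eps h_0(x)h_\eps(s)+(g_\eps-g_0-\tau_\eps h_0)(x)\,h_\eps(s)+g_0(x)\,(h_\eps-h_0)(s).
\]
Suppose that $\delta\le1$ and $\widetilde W_\eps=Q$ for $x>\delta$. Then $h_\eps=h_0$ and $g_\eps=g_0+\tau_\eps h_0$ for $x\ge\delta$. Estimating the Hilbert--Schmidt norm, we get
\begin{equation}\label{HS}
 \|G_\eps-G_0\|\le C\big(|\tau_\eps|+\|g_\eps-g_0\|_{L^2(0,\delta)}+\|g_0\|_{L^2(0,\delta)}\|h_\eps-h_0\|\big).
\end{equation}
Now take $\delta=1$.
\end{proof}

\subsection{The resolvent formula}
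We return to the graph. From now on $\alpha_\eps$ and $m_\eps$ are diagonal matrices, and $G_\eps$ is the direct sum of the operators \eqref{Green}. Define $\gamma_\eps\colon\Comp^n\to L^2(\cG)$ and its transpose by
\[
 (\gamma_\eps\xi)_k=\xi_kh_{\eps,k},\qquad(\gamma_\eps^Tf)_k=\int_0^\infty h_{\eps,k}f_k\,dx .
\]

Let $\Lambda$ be a Lagrangian plane and let $m$ be a diagonal matrix with $\Im m_{kk}>0$. If $(a,c)\in\Lambda$ and $v=c-ma$, then $\la c,a\ra$ is real, whence $|a|\le|v|/\min_k\Im m_{kk}$. So $(a,c)\mapsto v$ is a bijection of $\Lambda$ onto $\Comp^n$. We define the matrix $T(\Lambda,m)$ by $T(\Lambda,m)v=a$. It follows from the definition that
\begin{equation}\label{TProp}
\begin{gathered}
 |T(\Lambda,m)|\le\big(\min\nolimits_k\Im m_{kk}\big)^{-1},\\
 T(\Lambda,m)-T(\Lambda,\tilde m)=T(\Lambda,m)(m-\tilde m)T(\Lambda,\tilde m).
\end{gathered}
\end{equation}
Note that the bound does not depend on $\Lambda$.

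For $\eps>0$, let $\Lambda_\eps$ be the image of the Kirchhoff plane under the map $(y(0),y'(0))\mapsto(a(0),c(0))$. This map is real and preserves Wronskians, so $\Lambda_\eps$ is Lagrangian.

\begin{prop}\label{PropRes}
Put $\widehat T_\eps=\alpha_\eps^{-1}T(\Lambda_\eps,m_\eps)\alpha_\eps^{-1}$. For small $\eps$ and every Lagrangian plane $\Lambda$,
\begin{equation}\label{Krein}
 (\widetilde H_\eps-i)^{-1}=G_\eps+\gamma_\eps\widehat T_\eps\gamma_\eps^T,\qquad
 (\cH_\Lambda-i)^{-1}=G_0+\gamma_0T(\Lambda,m_0)\gamma_0^T .
\end{equation}
Moreover, $d(H_\eps,\cH_{\Lambda_\eps})\le C\eta(\eps)$.
\end{prop}
\begin{proof}
Every $L^2$-solution of $-y''+\widetilde W_\eps y=iy+f$ on the edges has the form $y=G_\eps f+\gamma_\eps\xi$. Its adapted boundary values satisfy
\[
 a(0)=\alpha_\eps\xi,\qquad c(0)-m_\eps a(0)=\alpha_\eps^{-1}\gamma_\eps^Tf .
\]
They lie in $\Lambda_\eps$ if and only if $\xi=\widehat T_\eps\gamma_\eps^Tf$. This proves the first formula. The second follows in the same way with $\eps=0$, in view of \eqref{Y0}. By \eqref{amEst} and \eqref{TProp}, $|\widehat T_\eps-T(\Lambda_\eps,m_0)|\le C\eta(\eps)$. The estimate now follows from Lemmas~\ref{LemTail} and~\ref{LemG}.
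\end{proof}

The constant in this estimate, and the range of $\eps$ in which it holds, depend only on $K$ and on upper bounds for $\|\kappa\|_{L^1}$, $\|p\|_{L^1}$ and the constant in \eqref{JostEst}.

\begin{lem}\label{LemPlanes}
Uniformly over Lagrangian planes $\Lambda$ and $\Lambda'$,
\[
 d(\cH_\Lambda,\cH_{\Lambda'})\asymp|T(\Lambda,m_0)-T(\Lambda',m_0)|.
\]
Fix a matrix $m$ as above. For a family of Lagrangian planes $\Lambda^\eps$, the following are equivalent: the planes converge; the matrices $T(\Lambda^\eps,m)$ converge; the resolvents $(\cH_{\Lambda^\eps}-i)^{-1}$ converge strongly. If $\Lambda^\eps\to\Lambda$, then $d(\cH_{\Lambda^\eps},\cH_\Lambda)\to0$.
\end{lem}
\begin{proof}
The operator $\gamma_0$ is injective and $\gamma_0^T$ is onto. So $X\mapsto\|\gamma_0X\gamma_0^T\|$ is a norm on matrices, and strong convergence of $\gamma_0X_\eps\gamma_0^T$ is equivalent to convergence of $X_\eps$. The Lagrangian planes form a compact subset of the Grassmannian. If $\Lambda=\{(X\xi,Z\xi)\colon\xi\in\Comp^n\}$, then $T=T(\Lambda,m)=X(Z-mX)^{-1}$, so $T$ depends continuously on $\Lambda$. Also, $\Lambda=\{(Tv,v+mTv)\colon v\in\Comp^n\}$ is determined by $T$. Hence $\Lambda\mapsto T(\Lambda,m)$ is a homeomorphism onto a compact set. All the assertions now follow from \eqref{Krein}.
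\end{proof}

\section{Proof of Theorems \ref{ThmMain} and \ref{ThmFM}--\ref{ThmAny}}\label{SecConv}

\subsection{The Kirchhoff plane in adapted coordinates}
Let $\cL$ be the set of pairs $(\xi,\beta)$ such that the function with components $\xi_k\theta_k+\beta_k\varphi_k$ satisfies the Kirchhoff conditions. It is a Lagrangian plane, and $(\xi,0)\in\cL$ if and only if $\xi\in\cR_V$. Therefore $\beta\in\cR_V^\perp$ for all $(\xi,\beta)\in\cL$. A count of dimensions shows that every $\beta\in\cR_V^\perp$ occurs. Hence there is a linear operator $J$ in $\cR_V^\perp$ such that
\[
 \cL=\{(\rho+J\beta,\beta)\colon\rho\in\cR_V,\ \beta\in\cR_V^\perp\}.
\]
By \eqref{yFromY}, a function $y$ satisfies the Kirchhoff conditions if and only if $(a(0),\eps b(0))\in\cL$. On each edge,
\[
 -\sigma_\eps(0)=\ln\eps\int_0^1\kappa\theta^2\,dt+\int_0^{1/\eps}U\theta^2\,dt+q\int_1^{1/\eps}\frac{\theta^2}t\,dt,
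\]
which is the corresponding entry of $S_\eps$. Thus $c(0)=b(0)+S_\eps a(0)$, and
\begin{equation}\label{LambdaEps}
 \Lambda_\eps=\big\{(a,\beta+S_\eps a)\colon a=\rho+\eps J\beta,\ \rho\in\cR_V,\ \beta\in\cR_V^\perp\big\},\qquad |S_\eps|\le C|\ln\eps| .
\end{equation}

\subsection{Proof of Theorem \ref{ThmFM}}
Put $T_\eps=T(\Lambda(\cR_V,S_\eps),m_0)$. Given $v\in\Comp^n$, write $a=T(\Lambda_\eps,m_0)v$ as $a=\rho+\eps J\beta$, where $\beta+(S_\eps-m_0)a=v$. By \eqref{TProp} we have $|a|\le C|v|$, and so $|\beta|\le C|\ln\eps|\,|v|$. The equality
\[
 \beta+(S_\eps-m_0)\rho=v-\eps(S_\eps-m_0)J\beta
\]
means that $\rho=T_\eps\big(v-\eps(S_\eps-m_0)J\beta\big)$. Consequently
\begin{equation}\label{TT}
 |T(\Lambda_\eps,m_0)-T_\eps|\le C\eps\ln^2\eps .
\end{equation}
Together with Proposition~\ref{PropRes} and Lemma~\ref{LemPlanes}, this gives \eqref{EffEst}.

By \eqref{EffEst} and Lemma~\ref{LemPlanes}, each of (a) and (b) is equivalent to convergence of the planes $\Lambda(\cR_V,S_\eps)$. The same is true of (c), because
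\[
 T(\Lambda(\cR_V,S_\eps),iI)=(\Pi S_\eps|_{\cR_V}-i)^{-1}\Pi .
\]
The theorem is proved.

\subsection{Proof of Theorem \ref{ThmMain}}
By \eqref{Volterra} and Fubini's theorem,
\[
 \int_1^\infty\frac{|\theta_k^2-1|}t\,dt\le C\int_1^\infty\frac{dt}t\int_t^\infty s|V_k(s)|\,ds=C\int_1^\infty s\ln s\,|V_k(s)|\,ds .
\]
So under \eqref{LogCond} the matrix $M$ is well defined and $M_\eps\to M$.

Put $T=T(\Lambda(\cR_0,M),m_0)$ and $\cR_1=\cR_V\ominus\cR_0$. The vector $\rho=T_\eps v$ is the unique solution in $\cR_V$ of the equation
\begin{equation}\label{RhoEq}
 \ln\eps\,B_V\rho+\Pi(M_\eps-m_0)\rho=\Pi v,
\end{equation}
and $|\rho|\le C|v|$ by \eqref{TProp}. Write $\rho=\rho^{(0)}+\rho^{(1)}$ with $\rho^{(j)}\in\cR_j$. The Hermitian operator $B_V$ vanishes on $\cR_0$ and maps $\cR_1$ bijectively onto itself. Hence \eqref{RhoEq} gives $|\rho^{(1)}|\le C|v|/|\ln\eps|$. Projecting \eqref{RhoEq} onto $\cR_0$, we find
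\[
 \rho^{(0)}=T\big(v-(M_\eps-M)\rho-(M-m_0)\rho^{(1)}\big).
\]
Therefore
\begin{equation}\label{TepsT}
 |T_\eps-T|\le C|M_\eps-M|+C|\ln\eps|^{-1},
\end{equation}
and the last term is absent if $B_V=0$. By Lemma~\ref{LemPlanes} and \eqref{EffEst}, $d(H_\eps,\cH)\to0$, as claimed.

\subsection{Proof of Theorem \ref{ThmSharp}}
We may assume that $q_1\ne0$. Choose $\chi\in C_0^\infty(1,2)$ with $0\le\chi\le2$ and $\int\chi\,ds=1$. Choose numbers $L_1\ge4$ and $L_{j+1}\ge2L_j$ such that $w(t)\le2^{-j}t\ln t$ whenever $\ln t\ge L_j$. Put
\[
 \theta(t)=\Big(1+\sum_{j\ge1}\frac{(-1)^j}{L_j}\,\chi\Big(\frac{\ln t}{L_j}\Big)\Big)^{1/2},\qquad
 V_1=\frac{\theta''}\theta,\qquad V_2=\dots=V_n=0 .
\]
The intervals $I_j=(e^{L_j},e^{2L_j})$ are disjoint, and $\theta=1$ outside their union. Also $\frac12\le\theta^2\le\frac32$, and $\theta\to1$ at infinity. On $I_j$ we have $|V_1(t)|\le CL_j^{-2}t^{-2}$. Hence
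\[
 \int_{I_j}(1+t+w)|V_1|\,dt\le C(L_j^{-1}+2^{-j}),
\]
which is summable in $j$.

For this potential $\theta_1=\theta$, $\theta_k=1$ for $k\ge2$, $\cR_V=\Comp\one$ and $\tr B=0$. So $\Pi S_\eps|_{\cR_V}$ is multiplication by the number
\[
 \frac1n\sum_k\int_0^{1/\eps}U_k\theta_k^2\,dt+\frac{q_1}n\int_1^{1/\eps}\frac{\theta^2-1}t\,dt .
\]
The first term has a finite limit. For $\eps=e^{-2L_j}$ the last integral equals $\sum_{l=1}^j(-1)^l$, which alternates between $-1$ and $0$. Thus condition (c) of Theorem~\ref{ThmFM} fails, and so does (b).

\subsection{Proof of Theorem \ref{ThmAny}}
For each fixed $\eps$ the potential has the form \eqref{Weps} with $\kappa=U=0$, $V(t)=\eps^2W_\eps(\eps t)$ for $t<1$, and $V(t)=0$ for $t>1$. This $V$ depends on $\eps$, but $\|V_k\|_{L^1}\le C_0$. We have $\theta=1$ and $\varphi=t$ for $t\ge1$. By Gronwall's inequality, the constant in \eqref{JostEst} depends only on $C_0$. Also $\eta(\eps)\le C\eps^{1/2}$. By the remark after Proposition~\ref{PropRes}, we get $d(H_\eps,\cH_{\Lambda_\eps})\le C\eps^{1/2}$ for the plane $\Lambda_\eps$ of Section~\ref{SecCouplings}.

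If $y''=W_\eps y$ on $(0,\eps)$, then the Wronskians $a$ and $b$ in \eqref{abc} are constant there. They equal $y(\eps)-\eps y'(\eps)$ and $y'(\eps)$ respectively. Since $\sigma_\eps(0)=q\ln\eps$ on each edge, $\Lambda_\eps$ is the plane described in the theorem. The convergence criterion follows from Lemma~\ref{LemPlanes}.

\section{Proof of Theorem \ref{ThmRates}}\label{SecRates}

We keep the notation $T_\eps$, $T$ and $\cR_1$ of Section~\ref{SecConv}. The four cases are exclusive and exhaustive, because $\cR_V=\Comp\one$ for $V=0$.

Under \eqref{Moment} we have $\int_t^\infty p\,ds=o(t^{-1/2})$. By \eqref{Volterra} and Lemma~\ref{LemTail},
\begin{equation}\label{MomentEst}
 \eta(\eps)+|M_\eps-M|=O(\eps^{1/2}),\qquad d(H_\eps,\widetilde H_\eps)=o(\eps^{1/2}).
\end{equation}
The upper bounds in (i) and (ii) now follow from \eqref{EffEst}, \eqref{TepsT} and Lemma~\ref{LemPlanes}.

\subsection{The lower bound in case (i)}
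Take a unit vector $\rho\in\cR_1$ and put $v=(S_\eps-m_0)\rho$. Then $T_\eps v=\rho$, while $Tv\in\cR_0$ is orthogonal to $\rho$. Hence $|(T_\eps-T)v|\ge1$. Since $|v|\le C|\ln\eps|$, we get $|T_\eps-T|\ge C^{-1}|\ln\eps|^{-1}$. It remains to apply Lemma~\ref{LemPlanes}, \eqref{EffEst} and \eqref{MomentEst}.

\subsection{The lower bound in case (ii)}
Take a non-zero $\rho\in\cR_V$ and the half-bound state $\psi$ with components $\rho_k\theta_k$. If $\psi_k\equiv\rho_k$ for all $k$, then $\psi$ is a non-zero constant by continuity at the vertex, and this forces $V=0$. So there are $k$ and $t_0$ with $\|\psi_k-\rho_k\|_{L^2(0,t_0)}>0$.

The range of $T$ is $\cR_0=\cR_V$, so we can fix $f\in L^2(\cG)$ with $T\gamma_0^Tf=\rho$. Put $y=(\cH-i)^{-1}f$ and $y_\eps=(\widetilde H_\eps-i)^{-1}f$. Then $y(0)=\rho$. By \eqref{amEst}, \eqref{TProp}, \eqref{TT} and \eqref{TepsT} we have $\widehat T_\eps\to T$, and hence $\widehat T_\eps\gamma_\eps^Tf\to\rho$.

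On each edge, uniformly for $t\in[0,t_0]$, we have $\varphi_\eps(\eps t)\to0$ and $\omega_\eps(\eps t)\to\theta(t)$. By \eqref{yFromY}, \eqref{YhEst} and \eqref{YgEst}, it follows that $h_\eps(\eps t)\to\theta(t)$ and $g_\eps(\eps t)\to0$. Thus $(G_\eps f)(\eps t)\to0$, and \eqref{Krein} gives
\[
 y_\eps(\eps t)-y(\eps t)\to\psi(t)-\rho\quad\text{uniformly on }[0,t_0].
\]
Therefore $\|y_\eps-y\|\ge C^{-1}\eps^{1/2}$. The second relation in \eqref{MomentEst} completes the proof of (ii).

\subsection{A finer estimate of $G_\eps$}
From now on $V$ and $U$ vanish for $x>t_0$, where $t_0\ge1$. We put $\delta=t_0\eps$ and assume $\delta<1$. Then $\widetilde H_\eps=H_\eps$, and on $[\delta,1]$ we have $\theta_\eps=1$, $\varphi_\eps=x$ and $\sigma_\eps=\sigma_0$.

\begin{lem}\label{LemFine}
We have $\|G_\eps-G_0\|\le C\eps^{3/2}$. If $V=0$, then $\|G_\eps-G_0\|\le C\eps^2|\ln\eps|$.
\end{lem}
\begin{proof}
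Fix an edge and write $Y_\eps[g_\eps]=(a_\eps,c_\eps)^T$. On $[0,\delta]$ we have $|\varphi_\eps|\le C\eps$ and $|c_\eps|\le C$. Moreover, $\int_0^\delta|\varphi_\eps|(|P_\eps|+1)\,dx\le C\eps|\ln\eps|$. Since $a_\eps(0)=0$, the first equation in \eqref{acEq} gives
\[
 \max_{[0,\delta]}|a_\eps|\le C\eps|\ln\eps|\Big(\max_{[0,\delta]}|a_\eps|+\eps\Big).
\]
Hence $a_\eps=O(\eps^2|\ln\eps|)$ on $[0,\delta]$. The same argument gives the same bound for $a_0$. Comparing the first components of $Y_\eps[g_\eps]=Y_0[g_0]+\tau_\eps Y_0[h_0]$ at $x=\delta$, we find $\tau_\eps=O(\eps^2|\ln\eps|)$. By \eqref{yFromY}, both $g_\eps$ and $g_0$ are $O(\eps)$ on $[0,\delta]$. So \eqref{HS} yields the first bound.

If $V=0$, then $\varphi_\eps=x$. By \eqref{YgEst},
\[
 g_\eps-g_0=\omega_\eps a_\eps-\omega_0a_0+x(c_\eps-c_0)=O(\eps^{3/2})\quad\text{on }[0,\delta].
\]
Since $\|h_\eps-h_0\|=O(\eps^{1/2})$, the last two terms in \eqref{HS} are $O(\eps^2)$.
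\end{proof}

\subsection{Case (iii)}
Here $(\cH-i)^{-1}=G_0$, and \eqref{LambdaEps} gives
\[
 T(\Lambda_\eps,m_\eps)=\eps J\big(I+\eps(S_\eps-m_\eps)J\big)^{-1}.
\]
By \eqref{Krein} and Lemmas~\ref{LemG} and~\ref{LemFine},
\[
 \eps^{-1}\big((H_\eps-i)^{-1}-(\cH-i)^{-1}\big)\to\gamma_0J\gamma_0^T
\]
in norm. It remains to show that $J\ne0$. If $J=0$, then $(\varphi_1,0,\dots,0)^T$ satisfies the Kirchhoff conditions. As $n\ge2$, this means $\varphi_1(0)=\varphi_1'(0)=0$, which is impossible.

\subsection{Case (iv)}
Now $\theta=1$, $\varphi=t$, $J=0$, $\cR_0=\cR_V=\Comp\one$ and $\tr S_\eps=\tr M=u$. Both planes $\Lambda_\eps$ and $\Lambda(\cR_0,M)$ consist of the pairs $(s\one,c)$ with $\sum_kc_k=us$. Therefore
\begin{equation}\label{TEntries}
 (\widehat T_\eps)_{jk}=\frac1{\alpha_{\eps,j}\,\alpha_{\eps,k}\,(u-\tr m_\eps)},\qquad T_{jk}=\frac1D,\qquad D=u-\tr m_0\ne0 .
\end{equation}

\emph{Step 1: reduction to two quantities.} Put $\Delta=\gamma_\eps\widehat T_\eps\gamma_\eps^T-\gamma_0T\gamma_0^T$. By \eqref{Krein} and Lemma~\ref{LemFine}, $d(H_\eps,\cH)=\|\Delta\|+O(\eps^2|\ln\eps|)$. We claim that
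\begin{equation}\label{DeltaEst}
 \|\Delta\|\asymp|\widehat T_\eps-T|+\|h_\eps-h_0\| .
\end{equation}
The upper bound is clear. For the lower bound, let $I_+$ be multiplication by the indicator of $\{x>1\}$. The operator $\gamma_+=I_+\gamma_\eps=I_+\gamma_0$ is injective and independent of $\eps$, and $\gamma_+^T$ is onto. We have
\[
 I_+\Delta I_+=\gamma_+(\widehat T_\eps-T)\gamma_+^T,\qquad
 \Delta I_+=\big(\gamma_\eps(\widehat T_\eps-T)+(\gamma_\eps-\gamma_0)T\big)\gamma_+^T .
\]
The first identity gives $|\widehat T_\eps-T|\le C\|\Delta\|$. The second then gives $\|(\gamma_\eps-\gamma_0)T\|\le C\|\Delta\|$. Since $T=D^{-1}\one\one^T$ and $(\gamma_\eps-\gamma_0)\one=h_\eps-h_0$, the claim follows.

\emph{Step 2: expansion of $h_\eps$.} Fix an edge. The vector $X_\eps=(h_\eps,\,h_\eps'-\sigma_\eps h_\eps)^T$ solves
\[
 X_\eps'=N_\eps X_\eps,\qquad N_\eps=\begin{pmatrix}\sigma_\eps&1\\-\sigma_\eps^2-i&-\sigma_\eps\end{pmatrix},\qquad X_\eps(0)=\begin{pmatrix}\alpha_\eps\\ m_\eps\alpha_\eps\end{pmatrix}.
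\]
The same holds for $\eps=0$, and $X_\eps(\delta)=X_0(\delta)$. Both $N_\eps$ and $N_0$ are $O(\eps\ln^2\eps)$ in $L^1(0,\delta)$. Hence both $X_\eps$ and $X_0$ equal $(1,m_0)^T+O(\eps\ln^2\eps)$ on $[0,\delta]$. Inserting this in the integrated equations, we obtain
\begin{equation}\label{XDiff}
 X_\eps(x)-X_0(x)=-\int_x^\delta(N_\eps-N_0)\,ds\begin{pmatrix}1\\m_0\end{pmatrix}+O(\eps^2\ln^4\eps),\qquad 0\le x\le\delta .
\end{equation}
A direct computation gives
\begin{equation}\label{SigmaDiff}
\begin{gathered}
 \sigma_\eps(\eps t)-\sigma_0(\eps t)=-F(t)\ln\eps-E(t),\\
 F(t)=\int_t^\infty\kappa\,ds,\qquad E(t)=\int_t^\infty U\,ds+q\min\{\ln t,0\}.
\end{gathered}
\end{equation}
In particular, $\mu_k=O(\eps|\ln\eps|)$ and $\nu_k=O(\eps\ln^2\eps)$. The first component of \eqref{XDiff} reads
\[
 (h_\eps-h_0)(\eps t)=\eps\int_t^{t_0}(F\ln\eps+E)\,ds+O(\eps^2\ln^4\eps),\qquad0\le t\le t_0,
\]
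and $h_\eps=h_0$ for $x\ge\delta$. If $\kappa\ne0$, then $F\ne0$ on some edge. If $\kappa=0$, then $E\ne0$ on some edge, because $E=0$ implies $q=0$ and $U=0$ on that edge. In both cases, on the whole graph,
\begin{equation}\label{hRate}
 \|h_\eps-h_0\|\asymp\eps^{3/2}\big(1+\|\kappa\|_{L^1}|\ln\eps|\big).
\end{equation}

\emph{Step 3: expansion of $\widehat T_\eps$.} Setting $x=0$ in \eqref{XDiff}, we find
\[
 \alpha_{\eps,k}=1-\mu_k+O(\eps^2\ln^4\eps),\qquad m_{\eps,k}=m_{0,k}+\nu_k+2\mu_km_{0,k}+O(\eps^2\ln^4\eps).
\]
Put $\hat\mu_k=\mu_k-\mu$. Substitution in \eqref{TEntries} gives
\[
 D^2(\widehat T_\eps-T)_{jk}=D(\hat\mu_j+\hat\mu_k)+2\sum_l\hat\mu_lm_{0,l}+(\nu+2u\mu)+O(\eps^2\ln^4\eps).
\]
The main term is a fixed matrix-valued linear function of the number $\nu+2u\mu$ and the vector $\hat\mu\in\one^\perp$. This function is injective. Indeed, if its diagonal entries vanish, then all $\hat\mu_k$ are equal, hence zero, and so $\nu+2u\mu=0$. The norm of the main term is therefore comparable to $|\nu+2u\mu|+\sum_k|\hat\mu_k|$.

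All the remainders are $o(\eps^{3/2})$, so they are absorbed by \eqref{hRate}. Thus \eqref{DeltaEst} yields \eqref{RateIV}, and the proof of Theorem~\ref{ThmRates} is complete.

\begin{thebibliography}{99}

\bibitem{AGHS} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, L. Streit, Charged particles with short range interactions. Ann. Inst. H. Poincar\'e Sect. A \textbf{38} (1983), 263--293.

\bibitem{AEZ} F. V. Atkinson, W. N. Everitt, A. Zettl, Regularization of a Sturm--Liouville problem with an interior singularity using quasi-derivatives. Differential Integral Equations \textbf{1} (1988), 213--221.

\bibitem{BK} G. Berkolaiko, P. Kuchment, \emph{Introduction to Quantum Graphs}. Amer. Math. Soc., Providence, RI, 2013.

\bibitem{BD} R. Brummelhuis, P. Duclos, Effective Hamiltonians for atoms in very strong magnetic fields. J. Math. Phys. \textbf{47} (2006), 032103.

\bibitem{DT} P. Deift, E. Trubowitz, Inverse scattering on the line. Comm. Pure Appl. Math. \textbf{32} (1979), 121--251.

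\bibitem{Exner} P. Exner, Weakly coupled states on branching graphs. Lett. Math. Phys. \textbf{38} (1996), 313--320.

\bibitem{EM} P. Exner, S. S. Man'ko, Approximations of quantum-graph vertex couplings by singularly scaled potentials. J. Phys. A \textbf{46} (2013), 345202; arXiv:1306.0881.

\bibitem{Gesztesy} F. Gesztesy, On the one-dimensional Coulomb Hamiltonian. J. Phys. A \textbf{13} (1980), 867--875.

\bibitem{G19} Yu. Golovaty, 1D Schr\"odinger operators with Coulomb-like potentials. J. Math. Phys. \textbf{60} (2019), 082105. Statements are cited from arXiv:1901.07218.

\bibitem{G23} Yu. Golovaty, Quantum graphs: Coulomb-type potentials and exactly solvable models. Ann. Henri Poincar\'e \textbf{24} (2023). Statements are cited from arXiv:2207.10403.

\bibitem{GH} Yu. D. Golovaty, R. O. Hryniv, Norm resolvent convergence of singularly scaled Schr\"odinger operators and $\delta'$-potentials. Proc. Roy. Soc. Edinburgh Sect. A \textbf{143} (2013), 791--816; arXiv:1108.5345.

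\bibitem{Klaus} M. Klaus, Removing cut-offs from one-dimensional Schr\"odinger operators. J. Phys. A \textbf{13} (1980), L295--L298.

\bibitem{KS} V. Kostrykin, R. Schrader, Kirchhoff's rule for quantum wires. J. Phys. A \textbf{32} (1999), 595--630.

\bibitem{Kurasov} P. Kurasov, On the Coulomb potential in one dimension. J. Phys. A \textbf{29} (1996), 1767--1771.

\bibitem{Loudon} R. Loudon, One-dimensional hydrogen atom. Amer. J. Phys. \textbf{27} (1959), 649--655.

\bibitem{Manko} S. S. Man'ko, Schr\"odinger operators on star graphs with singularly scaled potentials supported near the vertices. J. Math. Phys. \textbf{53} (2012), 123521; arXiv:1206.1263.

\bibitem{Moshinsky} M. Moshinsky, Penetrability of a one-dimensional Coulomb potential. J. Phys. A \textbf{26} (1993), 2445--2450.

\bibitem{SS} A. M. Savchuk, A. A. Shkalikov, Sturm--Liouville operators with singular potentials. Math. Notes \textbf{66} (1999), 741--753.

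\end{thebibliography}

\end{document}
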